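\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{margin}{Margin assumption}
\newtheorem*{noise}{Noise assumption}
\newtheorem*{plugin}{Plug-in assumption}
\newtheorem*{kernel}{Kernel assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Fp}{\mathcal{F}_{\mathrm{plug}}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Gs}{G_K^\star}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{A short proof of the fast rates for discriminant analysis\\ with errors in variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
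Two samples with densities $f$ and $g$ are observed through additive noise, and the set
$\{f\ge g\}$ is to be estimated. Under a margin condition and a H\"older condition, Loustau and
Marteau (\textit{Bernoulli} \textbf{21} (2015) 176--208) gave a minimax lower bound for this problem,
and an upper bound with the same exponent for a deconvolution empirical risk minimizer.

We give short proofs of both theorems. The upper bound, for the same estimator, follows from a
deterministic inequality and the integrated variance of a kernel estimator, with no entropy bound and
no concentration inequality. The lower bound uses perturbations with disjoint supports, and a single
reference measure for all sample sizes and all margin parameters in $[0,1]$. Two complements treat
larger margin parameters and show that the optimal rate depends on the reference measure.
\end{abstract}

\section{Introduction}

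Discriminant analysis starts from two independent i.i.d.\ samples $X^{(1)}_1,\dots,X^{(1)}_n$ and
$X^{(2)}_1,\dots,X^{(2)}_m$ in $\R^d$. Their densities $f$ and $g$ are taken with respect to a measure
$dQ=\mu\,dx$, where $\mu$ is bounded. A classifier on a compact set $K$ is a Borel set $G\subset K$,
whose points are assigned to $f$. Its risk is
\[
R_K(G)=\frac12\Bigl[\int_{K\setminus G}f\,dQ+\int_G g\,dQ\Bigr],
\]
and this is smallest for $\Gs=\{x\in K: f(x)\ge g(x)\}$. In the errors-in-variables model, $\Gs$ must be
estimated from
\[
Z^{(i)}_j=X^{(i)}_j+\varepsilon^{(i)}_j ,
\]
where the errors are i.i.d., independent of the $X^{(i)}_j$, and have a known density $\eta$.

Without noise, fast rates under a margin condition go back to Mammen and Tsybakov \cite{MT}. Audibert
and Tsybakov \cite{AT} obtained them under smoothness conditions on the regression function; see
\cite{RV} for density level sets. The noisy problem was treated by Loustau and Marteau \cite{LM}, whose
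two main results are Theorems~\ref{thm:lower} and~\ref{thm:upper} below. Their upper bound uses variance
and supremum bounds for smoothed indicators, Bernstein's inequality, and a union bound over a net of
controlled entropy. The extensions to general losses \cite{Lou} and to smooth boundaries \cite{LM2}
also rest on empirical process theory. Their lower bound uses band-limited perturbations. These all
overlap, and much of the proof is spent on the sign and the small values of their sum.

We remove both difficulties. For the upper bound, the empirical risk of $G$ is an affine function of
$\int_G\hat\nu$, where $\hat\nu$ is a kernel estimator of $(f-g)\mu$. Its fluctuations over \emph{all}
sets are therefore controlled by the one random variable $\|\hat\nu-\E\hat\nu\|_2$. At the bandwidth of
\cite{LM}, this crude control already gives the stated rate. For the lower bound, we use compactly
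supported perturbations with vanishing moments. The margin condition then reduces to a property of one
level of one fixed function, and Lebesgue's differentiation theorem supplies such a level. The price is
a low-frequency term in the $\chi^2$ divergence, which the Cauchy--Schwarz inequality handles.

Several ingredients are borrowed. The empirical risk is written as an integral against a density
estimator in \cite{Lou}. Our deterministic inequality adapts to empirical risk minimizers the idea of
the $L_\infty$ and $L_p$ comparison lemmas for plug-in rules in \cite[Section~5]{AT}, and
\eqref{eq:link} is a form of \cite[Lemma~2]{MT}. Assouad's method on a region of small mass is used in
\cite{AT,LM}. A Cauchy-type base density combined with a weighted Plancherel identity is the classical
device of deconvolution lower bounds \cite{Fan,But,Mei}. No result of \cite{LM} is used in the proofs.

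Section~\ref{sec:lower} gives the assumptions and the lower bound, and Section~\ref{sec:upper} the
estimator and the upper bound. Section~\ref{sec:conclusion} discusses how the two fit together. The
proofs are in Section~\ref{sec:proofs}, with two analytic lemmas in the Appendix.

\section{Lower bound}\label{sec:lower}

\subsection{Model setting}

Write $\nu=f-g$. The two losses are
\[
d_\Delta(G,\Gs)=Q(G\Delta\Gs),\qquad
d_{f,g}(G,\Gs)=\int_{G\Delta\Gs}|\nu|\,dQ=\int_{\Gs}\nu\,dQ-\int_G\nu\,dQ .
\]
The second is twice the excess risk, and $d_\square$ denotes either one. Fix $\alpha\ge0$ and
$\gamma,L,c_2,t_0>0$, and let $l$ be the largest integer strictly less than $\gamma$. The class
$\Sigma(\gamma,L)$ consists of the $C^l$ functions $v$ on $\R^d$ such that
$|v(y)-p_{v,x}(y)|\le L\|y-x\|^\gamma$ for all $x,y$, where $p_{v,x}$ is the Taylor polynomial of degree
$l$ at $x$.

\begin{margin}
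$Q\{x\in K:|\nu(x)|\le t\}\le c_2t^\alpha$ for $0<t<t_0$.
\end{margin}

\begin{plugin}
$\nu\in\Sigma(\gamma,L)$.
\end{plugin}

Let $\Fp(Q)$ be the set of pairs $(f,g)$ of probability densities with respect to $Q$ that satisfy these
two assumptions. We write $\FF[v](t)=\int e^{-it\cdot x}v(x)\,dx$ for the Fourier transform.

\begin{noise}
The density $\eta(x)=\prod_{i=1}^d\eta_i(x_i)$ is bounded, and no $\FF[\eta_i]$ has a zero. There are
$\beta_1,\dots,\beta_d>1/2$ and $T,\mathcal C_1,\mathcal C_2,\mathcal C_3>0$ such that, for $|t|\ge T$,
\[
\mathcal C_1|t|^{-\beta_i}\le|\FF[\eta_i](t)|\le\mathcal C_2|t|^{-\beta_i},\qquad
|\FF[\eta_i]'(t)|\le\mathcal C_3|t|^{-\beta_i}.
\]
\end{noise}

These are the assumptions of \cite{LM}. Throughout, we put
\[
N=n\wedge m,\qquad \bar\beta=\sum_{i=1}^d\beta_i,\qquad D=\gamma(2+\alpha)+d+2\bar\beta,\qquad
\tau=\begin{cases}\gamma\alpha/D&\text{for }d_\square=d_\Delta,\\
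\gamma(1+\alpha)/D&\text{for }d_\square=d_{f,g}.\end{cases}
\]

\subsection{Lower bound under the Plug-in assumption}

\begin{theorem}[{\cite[Theorem 1]{LM}}]\label{thm:lower}
Let the Noise assumption hold, and let $K$ have nonempty interior. There is a measure $Q_0$, independent
of $\alpha$, $n$ and $m$, such that for every $\alpha\in[0,1]$ and both losses,
\[
\liminf_{n,m\to\infty}\ \inf_{\hat G}\ \sup_{(f,g)\in\Fp(Q_0)}N^{\tau}\,\E_{f,g}\,d_\square(\hat G,\Gs)>0 .
\]
The infimum is over all estimators.
\end{theorem}

The condition on $K$ is implicit in \cite{LM}, where the proof is carried out on the unit cube. The
measure constructed there varies with $\alpha$ and with the sample size. Ours is fixed, as the statement
requires. It is conjectured in \cite{LM} that the restriction $\alpha\le1$ can be dropped. Our method
confirms this if the measure may depend on $\alpha$.

\begin{proposition}\label{prop:slow}
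Let the Noise assumption hold, $K=[0,1]^d$ and $\alpha>0$. There is a measure $Q_\alpha$, independent of
$n$ and $m$, for which the conclusion of Theorem~\ref{thm:lower} holds at this $\alpha$, even with
$\tau$ replaced by a strictly smaller exponent.
\end{proposition}

\section{Upper bounds}\label{sec:upper}

\subsection{Estimation of $\Gs$}

\begin{kernel}
The kernel $\KK(u)=\prod_j\KK_j(u_j)$ is integrable and $\int\KK=1$. For each $j$,
$\int u_j^k\KK(u)\,du=0$ for $1\le k\le l$, and $\int|u_j|^{l+1}|\KK(u)|\,du<\infty$. The transform
$\FF[\KK]$ is bounded with compact support.
\end{kernel}

For $0<\lambda\le1$, let $\KK_\lambda=\lambda^{-d}\KK(\cdot/\lambda)$ and define the deconvolution kernel
$k_\lambda$ by $\FF[k_\lambda]=\FF[\KK_\lambda]/\FF[\eta]$, so that $k_\lambda*\eta=\KK_\lambda$. With
$h_{G,\lambda}(z)=\int_Gk_\lambda(x-z)\,dx$, the empirical risk of \cite{LM} is\footnote{In \cite{LM} the
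argument of the kernel is written $z-x$. For symmetric errors this amounts to reflecting $\KK$. In
general, $x-z$ is the order that gives the deconvolution identity used both there and here.}
\[
R^\lambda_{n,m}(G)=\frac1{2n}\sum_{j=1}^nh_{K\setminus G,\lambda}(Z^{(1)}_j)
+\frac1{2m}\sum_{j=1}^mh_{G,\lambda}(Z^{(2)}_j).
\]
Hence
\begin{equation}\label{eq:affine}
2R^\lambda_{n,m}(G)=2R^\lambda_{n,m}(\emptyset)-\int_G\hat\nu\,dx,\qquad
\hat\nu(x)=\frac1n\sum_{j=1}^nk_\lambda(x-Z^{(1)}_j)-\frac1m\sum_{j=1}^mk_\lambda(x-Z^{(2)}_j).
\end{equation}
Let $\mathcal N_\delta$ be a finite family of Borel functions such that, for every $(f,g)\in\Fp(Q)$, some
member is within $\delta$ of $f-g$ uniformly on $K$. The estimator $\hat G_{n,m}$ minimizes
$R^\lambda_{n,m}$ over the sets $\{x\in K:v(x)\ge0\}$, $v\in\mathcal N_\delta$. In \cite{LM} the net also
satisfies an entropy bound, which we do not need.

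\subsection{Upper bound}

\begin{theorem}[{\cite[Theorem 2]{LM}}]\label{thm:upper}
Let the Noise and Kernel assumptions hold. Let $Q$ be the Lebesgue measure or, more generally, let
$\mu\in\Sigma(\gamma,L)$ and $\min_K\mu\ge c_0>0$. Take $\lambda=N^{-1/D}$ and $\delta=\lambda^\gamma$.
Then, for every $\alpha\ge0$ and both losses,
\[
\limsup_{n,m\to\infty}\ \sup_{(f,g)\in\Fp(Q)}N^\tau\,\E_{f,g}\,d_\square(\hat G_{n,m},\Gs)<\infty .
\]
\end{theorem}

This is the tuning of \cite{LM}, since $(\lambda^{-\bar\beta}/\sqrt N)^{2/(d/\gamma+2+\alpha)}=\lambda^\gamma$.
Our proof applies without change to the plug-in set $\tilde G=\{x\in K:\hat\nu(x)\ge0\}$, which by
\eqref{eq:affine} minimizes $R^\lambda_{n,m}$ over all Borel subsets of $K$. With a different bandwidth,
the argument of \cite[Theorem~3.1]{AT} gives this set a better rate.

\begin{proposition}\label{prop:fast}
Under the assumptions of Theorem~\ref{thm:upper}, take instead $\lambda=N^{-1/(2\gamma+d+2\bar\beta)}$. Then,
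uniformly over $\Fp(Q)$,
\[
\E_{f,g}\,d_\Delta(\tilde G,\Gs)=O(\lambda^{\gamma\alpha}),\qquad
\E_{f,g}\,d_{f,g}(\tilde G,\Gs)=O(\lambda^{\gamma(1+\alpha)}).
\]
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

Both theorems of \cite{LM} follow from elementary estimates, in every dimension and for both losses.
Neither proof uses the boundedness of $\eta$ or the condition $\beta_i>1/2$ beyond $\beta_i\ge0$.

The theorems share the exponent $\tau$, but they concern different measures, and for $\alpha>0$ this
matters. The rate $N^{-\tau}$ can be improved for the measures of Theorem~\ref{thm:upper}
(Proposition~\ref{prop:fast}), while it cannot be reached for $Q_\alpha$ (Proposition~\ref{prop:slow}).
So the two statements hold as written, but they should not be combined into a claim of minimax
optimality for the Lebesgue measure. It would be interesting to describe the optimal rate in terms of
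the way $\mu$ vanishes.

The class $\Fp(Q)$ constrains only $f-g$. Our lower bounds use this freedom: the Lebesgue densities
$f\mu$ and $g\mu$ are bounded, but $f$ and $g$ are not. We have not revisited the noise-free
Corollary~1 of \cite{LM}, which allows arbitrarily small bandwidths.

\section{Proofs}\label{sec:proofs}

The letters $c,C$ denote positive constants that may change from line to line. They never depend on
$n$, $m$ or the pair $(f,g)$. We assume that $N$ is large.

\subsection{Proof of Theorem~\ref{thm:lower}}

A translation and a dilation change only $L$ and the constants in the Noise assumption. We may
therefore assume that $[0,1]^d\subset K$.

Fix an integer $q\ge1+\max_i\beta_i$. Call $\varphi\ne0$ a \emph{profile} if it is a $C^\infty$ function
on $\R$, supported in $[0,1]$, and $\int y^k\varphi(y)\,dy=0$ for $0\le k<q$. The $q$th derivative of a
smooth bump is an example. For a cube $I=z+[0,h]^d$, put
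\[
\varphi_I(x)=\prod_{i=1}^d\varphi\Bigl(\frac{x_i-z_i}h\Bigr),\qquad\text{and let}\qquad
w(x)=\prod_{i=1}^d\frac1{\pi(1+x_i^2)} .
\]

\subsubsection{Reduction to tests}

Let $\mu>0$ almost everywhere. Suppose that the functions $\nu_\sigma$, $\sigma\in\{0,1\}^J$, satisfy
\begin{equation}\label{eq:dens}
\int\nu_\sigma\mu\,dx=0,\qquad|\nu_\sigma\mu|\le w/2 .
\end{equation}
Then $w/\mu+\nu_\sigma$ and $w/\mu$ are probability densities with respect to $Q$. Give the first to the
smaller sample and the second to the other sample, so that $f-g=\pm\nu_\sigma$. Denote by $P_\sigma$,
$\E_\sigma$ and $G_\sigma$ the law of the data, the expectation and the Bayes set.

\begin{lemma}\label{lem:assouad}
Let $\varphi$ be a profile, let $I_1,\dots,I_J\subset[0,1]^d$ be cubes of side $h$ with disjoint
interiors, and let $U_j\subset I_j$ be Borel sets with union $U$. Let $A,\delta>0$ satisfy
$NA^2h^{d+2\bar\beta}\le1$. Assume that, whenever $\sigma$ and $\sigma'$ differ only in coordinate $j$,
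\begin{itemize}
\item[(i)] $(\nu_\sigma-\nu_{\sigma'})\mu=\pm A\varphi_{I_j}$;
\item[(ii)] on $U_j$, the functions $\nu_\sigma$ and $\nu_{\sigma'}$ have opposite signs and modulus at
least $\delta$.
\end{itemize}
Then every estimator satisfies
\[
\max_\sigma\E_\sigma d_\Delta(\hat G,G_\sigma)\ge c\,Q(U),\qquad
\max_\sigma\E_\sigma d_{f,g}(\hat G,G_\sigma)\ge c\,\delta\,Q(U).
\]
\end{lemma}

\begin{proof}
We use two standard facts \cite[Lemmas 2.6 and 2.7]{Tsy}: for probability measures $P,P'$ and any event
$E$, we have $P(E)+P'(E^c)\ge\frac12e^{-\mathrm{KL}(P,P')}$ and $\mathrm{KL}(P,P')\le\chi^2(P,P')$.

Only $N$ observations depend on $\sigma$, and their density is
$(w+\nu_\sigma\mu)*\eta\ge\frac12\,w*\eta$. If $\sigma,\sigma'$ differ only in coordinate $j$, then (i) and
Lemma~\ref{lem:fourier} give
\[
\mathrm{KL}(P_\sigma,P_{\sigma'})\le2NA^2\int\frac{(\varphi_{I_j}*\eta)^2}{w*\eta}\,dx
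\le CNA^2h^{d+2\bar\beta}\le C .
\]
By (ii), a point $x\in U_j$ lies in exactly one of $G_\sigma$ and $G_{\sigma'}$. Therefore
\[
P_\sigma(x\in\hat G\Delta G_\sigma)+P_{\sigma'}(x\in\hat G\Delta G_{\sigma'})\ge c .
\]
Averaging over $\sigma$ and integrating over $x\in U$ gives
$2^{-J}\sum_\sigma\E_\sigma Q(U\cap(\hat G\Delta G_\sigma))\ge c\,Q(U)$. Both claims follow, since
$|\nu_\sigma|\ge\delta$ on $U$.
\end{proof}

\subsubsection{Construction of the measure and the hypotheses}

\emph{The measure.} Let $p=l+2$, so that $p\ge2$ and $p>\gamma$. For $\rho\in\{1,\frac12,\frac14,\dots\}$,
set $\mu_1(x)=\rho^{p-1}$ on $\{\rho/2<|x_1|\le\rho\}$, and set $\mu_1=1$ elsewhere. Let
$dQ_0=\mu\,dx$ with $\mu=a\mu_1$, where $a\in(0,1]$ is chosen below. Then
\begin{equation}\label{eq:slab}
Q_0\{x\in K:|x_1|\le r\}\le Car^p\qquad(r>0).
\end{equation}

\emph{The profile.} Take any profile $\varphi$, and let $\Psi=\varphi_{[0,1]^d}$. Since $\varphi$ has mean
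zero, it takes positive values, and $\max\Psi>0$. The monotone function $s\mapsto\Leb\{\Psi>s\}$ is
differentiable almost everywhere, hence at some $s\in(0,\frac12\max\Psi)$. Multiplying $\varphi$ by a
positive constant, we may assume that $s=1$. Then
\begin{equation}\label{eq:level}
\Leb\{\Psi\ge2\}>0,\qquad\Leb\{x\in[0,1]^d:|\Psi(x)-1|\le t\}\le Ct\quad(t>0).
\end{equation}

\emph{The hypotheses.} Let $h$ be the largest power of $2$ not exceeding $N^{-1/D}$, and let $\rho$ be the
largest power of $2$ not exceeding $h^{\gamma\alpha/p}$. Since $\gamma\alpha<p$, we have $h\le\rho/2$ for
large $N$. Cut $B=[\rho/2,\rho]\times[0,1]^{d-1}$ into cubes $I_1,\dots,I_J$ of side $h$. In the interior
of $B$, the density $\mu$ equals $a\rho^{p-1}$, so $Q_0(B)=a\rho^p/2$.

Fix $\kappa,\theta\in C_c^\infty(\R^d)$ with $\kappa=1$ on $K$, $\theta=0$ on $K$, and
$\int\theta\mu_1=1$. For a constant $b\in(0,1]$, define
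\[
u(x)=h^\gamma+(|x_1|-\rho)_+^p,\qquad u_0=\kappa u-\theta\int\kappa u\mu_1\,dx,\qquad
\nu_\sigma=b\Bigl(u_0-h^\gamma\sum_{j=1}^J\sigma_j\varphi_{I_j}\Bigr).
\]
The function $u_0$ is a modification of $u$ outside $K$ with $\int u_0\mu=0$. In particular,
\begin{equation}\label{eq:shape}
\nu_\sigma=bh^\gamma(1-\sigma_j\varphi_{I_j})\ \text{ on }I_j,\qquad\nu_\sigma=bu\ \text{ on }K\setminus B .
\end{equation}

\subsubsection{Verification of the assumptions}

In this step the constants $C$ do not depend on $a$, $b$ or $\alpha$.

\emph{Densities and smoothness.} We have $\int\nu_\sigma\mu=0$, because $\varphi$ has mean zero and $\mu$
is constant inside $B$. The functions $\nu_\sigma/b$ are uniformly bounded and vanish outside a fixed
compact set. So \eqref{eq:dens} holds for small $b$.

The derivatives of $u_0$ up to order $l+1=p-1$ are uniformly bounded, so $u_0\in\Sigma(\gamma,C)$. By
scaling, the derivatives of order $l$ of $h^\gamma\varphi_{I_j}$ are $(\gamma-l)$-H\"older with a constant
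independent of $h$ and $j$. At most two of these terms contribute to an increment of their sum.
Taylor's formula now gives $\nu_\sigma\in\Sigma(\gamma,Cb)$. We fix $b$ so small that \eqref{eq:dens} and
the Plug-in assumption hold.

\emph{Margin.} Let $S_t=\{x\in K:|\nu_\sigma(x)|\le bt\}$. We use \eqref{eq:shape},
$\rho^p\le h^{\gamma\alpha}$ and $\alpha\le1$.
\begin{itemize}
\item If $t<h^\gamma$, then $S_t\subset B$. By \eqref{eq:level}, it occupies a fraction at most
$Ct/h^\gamma\le C(t/h^\gamma)^\alpha$ of each cube. Hence
$Q_0(S_t)\le Ca\rho^p(t/h^\gamma)^\alpha\le Cat^\alpha$.
\item If $h^\gamma\le t\le1$, then $|x_1|\le\rho+t^{1/p}\le2t^{\alpha/p}$ on $S_t$. By \eqref{eq:slab},
$Q_0(S_t)\le Cat^\alpha$.
\item If $t>1$, then $Q_0(S_t)\le Q_0(K)\le Cat^\alpha$.
\end{itemize}
Thus $Q_0\{x\in K:|\nu_\sigma|\le t\}\le Cab^{-1}t^\alpha$ for all $t>0$. We fix $a$ so that
$Cab^{-1}\le c_2$. All our pairs then belong to $\Fp(Q_0)$, and $Q_0$ does not depend on $\alpha$, $n$
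or $m$.

\subsubsection{End of the proof}

By \eqref{eq:shape}, conditions (i) and (ii) of Lemma~\ref{lem:assouad} hold with
\[
A=abh^\gamma\rho^{p-1},\qquad U_j=\{\varphi_{I_j}\ge2\},\qquad\delta=bh^\gamma .
\]
Since $2p-2\ge p$, we have $A^2\le h^{2\gamma}\rho^p\le h^{\gamma(2+\alpha)}$. Hence
$NA^2h^{d+2\bar\beta}\le Nh^D\le1$. By \eqref{eq:level}, $Q_0(U)\ge c\,Q_0(B)\ge ch^{\gamma\alpha}$. The
lemma gives the lower bounds $ch^{\gamma\alpha}$ for $d_\Delta$ and $ch^{\gamma(1+\alpha)}$ for $d_{f,g}$.
As $h\ge\frac12N^{-1/D}$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Write $\hat G=\hat G_{n,m}$ and $d_\square(G)=d_\square(G,\Gs)$. We must show that
$\E\,d_\Delta(\hat G)\le C\delta^\alpha$ and $\E\,d_{f,g}(\hat G)\le C\delta^{1+\alpha}$.

\subsubsection{Bias and variance}

Let $\xi=\hat\nu-\E\hat\nu$. Since $k_\lambda*\eta=\KK_\lambda$, we have $\E\hat\nu=\KK_\lambda*(\nu\mu)$.
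Lemma~\ref{lem:bias} then gives
\begin{equation}\label{eq:bias}
|\hat\nu-\nu\mu|\le C\lambda^\gamma+|\xi|\qquad\text{on }K .
\end{equation}
Each $\FF[\eta_i]$ is continuous and has no zero, so $|\FF[\eta_i](t)|\ge c(1+|t|)^{-\beta_i}$ on $\R$.
Thus $\FF[k_\lambda]$ is bounded by $C\lambda^{-\bar\beta}$ and supported in a ball of radius $C/\lambda$.
Plancherel's identity and Fourier inversion give
\begin{equation}\label{eq:norms}
\|k_\lambda\|_2^2\le C\lambda^{-d-2\bar\beta},\qquad\|k_\lambda\|_\infty\le C\lambda^{-d-\bar\beta}.
\end{equation}
By independence, Fubini's theorem and the choice of $\lambda$,
\begin{equation}\label{eq:var}
\E\|\xi\|_2^2\le\Bigl(\frac1n+\frac1m\Bigr)\|k_\lambda\|_2^2\le C\lambda^{D-d-2\bar\beta}=C\delta^{2+\alpha}.
\end{equation}

\subsubsection{A deterministic inequality}

Choose $v\in\mathcal N_\delta$ with $\sup_K|v-\nu|\le\delta$, and let $G_0=\{x\in K:v(x)\ge0\}$. On
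$G_0\Delta\Gs$ we have $|\nu|\le\delta$. The Margin assumption therefore gives
\begin{equation}\label{eq:net}
d_\Delta(G_0)\le c_2\delta^\alpha,\qquad d_{f,g}(G_0)\le c_2\delta^{1+\alpha}.
\end{equation}
By \eqref{eq:affine} and the definition of $\hat G$, $\int_{\hat G}\hat\nu\ge\int_{G_0}\hat\nu$. Hence
\[
d_{f,g}(\hat G)-d_{f,g}(G_0)=\int(\ind_{G_0}-\ind_{\hat G})\,\nu\mu\,dx
\le\int(\ind_{G_0}-\ind_{\hat G})(\nu\mu-\hat\nu)\,dx
\le\int_{\hat G\Delta G_0}|\hat\nu-\nu\mu|\,dx .
\]
Insert \eqref{eq:bias} and the inequality $|\xi|\le\delta+\xi^2/\delta$. Since
$c_0\Leb(\hat G\Delta G_0)\le d_\Delta(\hat G)+d_\Delta(G_0)$, we obtain from \eqref{eq:net}
\begin{equation}\label{eq:key}
d_{f,g}(\hat G)\le C_1\delta\,d_\Delta(\hat G)+C\delta^{1+\alpha}+\|\xi\|_2^2/\delta
\end{equation}
for some constant $C_1>0$.

\subsubsection{End of the proof}

For $0<t<t_0$, split $\hat G\Delta\Gs$ according to whether $|\nu|>t$. The Margin assumption gives
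\begin{equation}\label{eq:link}
t\,d_\Delta(\hat G)\le d_{f,g}(\hat G)+c_2t^{1+\alpha}.
\end{equation}
Take $t=2C_1\delta$ and combine \eqref{eq:link} with \eqref{eq:key}. This yields
\[
C_1\delta\,d_\Delta(\hat G)\le C\delta^{1+\alpha}+\|\xi\|_2^2/\delta .
\]
By \eqref{eq:var}, the right-hand side has expectation at most $C\delta^{1+\alpha}$. So
$\E\,d_\Delta(\hat G)\le C\delta^\alpha$, and \eqref{eq:key} then gives
$\E\,d_{f,g}(\hat G)\le C\delta^{1+\alpha}$. \qed

\subsection{Proofs of the two complements}

Neither proposition is needed for Theorems~\ref{thm:lower} and~\ref{thm:upper}.

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
We take $\mu$ proportional to $|\nu|^\alpha$, which makes the Margin assumption automatic. Let
$\zeta(y)=e^{-1/(y(1-y))}$ on $(0,1)$ and $\zeta=0$ elsewhere. Put
\[
\phi(y)=\sum_{k=0}^q(-1)^k\binom qk^{1/(1+\alpha)}\zeta\bigl((q+1)y-k\bigr),\qquad
\varphi=\phi\,|\phi|^\alpha .
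\]
The function $\phi$ is smooth, supported in $[0,1]$, and nonzero almost everywhere there. The function
$\varphi$ is a $q$th finite difference of a dilate of $\zeta^{1+\alpha}$, so it is a profile.

Fix an integer $M\ge1$. For each $i\ge1$, cut $B_i=[2^{-i},2^{1-i}]\times[0,1]^{d-1}$ into cubes $I$ of
side $h_I=2^{-Mi}$. For signs $s_I=\pm1$, let $\nu=b\sum_Is_Ih_I^\gamma\phi_I$, the sum running over all
these cubes. The series converges in $C^l$, and $\nu\in\Sigma(\gamma,Cb)$ as in the proof of
Theorem~\ref{thm:lower}. Since $|\nu|$ does not depend on the signs, we may define $Q_\alpha$ by
$\mu=a|\nu|^\alpha$ on $K$ and $\mu=1$ outside $K$, with $a=c_2\wedge1$. Then
\[
Q_\alpha\{x\in K:|\nu|\le t\}\le c_2t^\alpha,\qquad
\nu\mu=ab^{1+\alpha}\sum_Is_Ih_I^{\gamma(1+\alpha)}\varphi_I .
\]
For small $b\le1/2$, condition \eqref{eq:dens} holds and all the resulting pairs lie in $\Fp(Q_\alpha)$.

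Let $i$ be the least index for which $h=2^{-Mi}$ satisfies $Nh^{D+\gamma\alpha}\le1$, and let only the
signs in $B_i$ vary. Lemma~\ref{lem:assouad} applies with $A\le h^{\gamma(1+\alpha)}$,
$U_j=\{|\phi_{I_j}|\ge c\}$ and $\delta=cbh^\gamma$, for a small $c>0$. Since $\Leb(B_i)=h^{1/M}$, we have
$Q_\alpha(U)\ge ch^{\gamma\alpha+1/M}$. We obtain lower bounds with the exponents
\[
\frac{\gamma\alpha+1/M}{D+\gamma\alpha}\quad\text{for }d_\Delta,\qquad
\frac{\gamma(1+\alpha)+1/M}{D+\gamma\alpha}\quad\text{for }d_{f,g}.
\]
As $\alpha>0$, each is smaller than the corresponding $\tau$ when $M$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fast}]
Let $\delta=\lambda^\gamma$, so that $\lambda^{-d-2\bar\beta}=N\delta^2$. Every observation $Z$ has a
density bounded by $\|\eta\|_\infty$. By \eqref{eq:norms}, both the variance and the modulus of
$k_\lambda(x-Z)$ are at most $CN\delta^2$. Bernstein's inequality, applied to each sample, gives
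\[
\PP(|\xi(x)|\ge t)\le4\exp\Bigl(-\frac{ct^2}{\delta^2(1+t)}\Bigr)\qquad(t>0).
\]
If $x\in\tilde G\Delta\Gs$, then $|\hat\nu(x)-\nu(x)\mu(x)|\ge c_0|\nu(x)|$, and \eqref{eq:bias} gives
$|\xi(x)|\ge c_0|\nu(x)|-C\delta$. By Lemma~\ref{lem:bias}, $|\nu|\le C$ on $K$. Therefore
\[
\PP(x\in\tilde G\Delta\Gs)\le Ce^{-c\nu(x)^2/\delta^2}.
\]
Since $Q(K)<\infty$, the margin bound holds for all $t>0$ with a larger constant. Integrating over the
sets $\{x\in K:k\delta\le|\nu|<(k+1)\delta\}$, $k\ge0$, bounds the two risks by
$C\sum_k((k+1)\delta)^\alpha e^{-ck^2}$ and $C\sum_k((k+1)\delta)^{1+\alpha}e^{-ck^2}$ respectively.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:fourier}
Let the Noise assumption hold and let $\varphi$ be a profile. For every cube $I\subset[0,1]^d$ of side $h$,
\[
\int\frac{(\varphi_I*\eta)^2}{w*\eta}\,dx\le Ch^{d+2\bar\beta}.
\]
\end{lemma}

\begin{proof}
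The integral factorizes over the coordinates, so we may take $d=1$, $I=[z,z+h]$ and $\bar\beta=\beta$.
Let $\Phi=|\FF[\varphi]|+|\FF[\varphi]'|$. This function decreases rapidly at infinity. By the vanishing
moments, it is $O(|s|^{q-1})$ at $0$. Hence $\int|s|^{-2\beta}\Phi(s)^2\,ds<\infty$. From
$\FF[\varphi_I](t)=he^{-izt}\FF[\varphi](ht)$ and $z,h\in[0,1]$, we get
$|\FF[\varphi_I](t)|+|\FF[\varphi_I]'(t)|\le2h\Phi(ht)$.

Suppose that $\FF[v]=H\,\FF[\varphi_I]$, where $H$ is Lipschitz and $|H(t)|+|H'(t)|\le C|t|^{-\beta}$ for
$t\ne0$. Plancherel's identity then gives
\begin{equation}\label{eq:mult}
\int\frac{v^2}w\,dx=\frac12\int\bigl(|\FF[v]|^2+|\FF[v]'|^2\bigr)dt
\le Ch^2\int|t|^{-2\beta}\Phi(ht)^2\,dt\le Ch^{1+2\beta}.
\end{equation}
Fix an even $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-2T,2T]$. Write $\varphi_I=v_0+v_1$ with
$\FF[v_0]=\chi\,\FF[\varphi_I]$. The bound \eqref{eq:mult} applies to $v_0$, with $H=\chi$. By the Noise
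assumption it also applies to $v_1*\eta$, with $H=(1-\chi)\FF[\eta]$.

For $v_0$, the Cauchy--Schwarz inequality gives $(v_0*\eta)^2\le(w*\eta)\cdot\bigl((v_0^2/w)*\eta\bigr)$.
For $v_1$, the inequality $1+(x-y)^2\le2(1+x^2)(1+y^2)$ gives $w*\eta\ge cw$. Therefore
\[
\int\frac{(\varphi_I*\eta)^2}{w*\eta}\,dx
\le2\int\frac{v_0^2}w\,dx+C\int\frac{(v_1*\eta)^2}w\,dx\le Ch^{1+2\beta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bias}
Let $Q$ and $\KK$ be as in Theorem~\ref{thm:upper}. Uniformly over $(f,g)\in\Fp(Q)$ and $\lambda\in(0,1]$,
\[
\sup_K|\nu|\le C,\qquad\sup_K|\KK_\lambda*(\nu\mu)-\nu\mu|\le C\lambda^\gamma .
\]
\end{lemma}

\begin{proof}
By continuity, $\mu\ge c_0/2$ within some distance $r>0$ of $K$. Since $\int|\nu|\mu\le2$ and
$\nu\in\Sigma(\gamma,L)$, we have $\int_{\|y\|\le r}|p_{\nu,x}(x+y)|\,dy\le C$ for $x\in K$. All norms on
polynomials of degree at most $l$ are equivalent, so the coefficients of $y\mapsto p_{\nu,x}(x+y)$ are
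uniformly bounded. This gives the first claim. The coefficients of $y\mapsto p_{\mu,x}(x+y)$ are bounded
for $x\in K$ by continuity.

Let $T_x(y)$ be the product of these two polynomials, truncated at degree $l$. Then
\[
|(\nu\mu)(x+y)-T_x(y)|\le C\|y\|^\gamma\qquad(x\in K,\ y\in\R^d).
\]
For $\|y\|\le1$, this follows by multiplying the two Taylor expansions, since $l+1\ge\gamma$. For
$\|y\|>1$, both $\nu(x+y)$ and $T_x(y)$ are $O(\|y\|^\gamma)$, and $\mu$ is bounded.

Because $\KK$ is a product, all its mixed moments of degrees $1,\dots,l$ vanish. Hence
$\int\KK(y)T_x(-\lambda y)\,dy=T_x(0)=(\nu\mu)(x)$, and
\[
|\KK_\lambda*(\nu\mu)(x)-(\nu\mu)(x)|\le C\lambda^\gamma\int\|y\|^\gamma|\KK(y)|\,dy\le C\lambda^\gamma.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} Audibert, J.-Y. and Tsybakov, A.B. (2007). Fast learning rates for plug-in classifiers.
\textit{Ann. Statist.} \textbf{35} 608--633.

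\bibitem{But} Butucea, C. (2007). Goodness-of-fit testing and quadratic functional estimation from
indirect observations. \textit{Ann. Statist.} \textbf{35} 1907--1930.

\bibitem{Fan} Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution
problems. \textit{Ann. Statist.} \textbf{19} 1257--1272.

\bibitem{Lou} Loustau, S. (2013). Inverse statistical learning. \textit{Electron. J. Stat.} \textbf{7}
2065--2097. Preprint version: Statistical learning with indirect observations, arXiv:1201.6115.

\bibitem{LM2} Loustau, S. and Marteau, C. (2013). Noisy classification with boundary assumptions.
arXiv:1307.3369.

\bibitem{LM} Loustau, S. and Marteau, C. (2015). Minimax fast rates for discriminant analysis with
errors in variables. \textit{Bernoulli} \textbf{21} 176--208. arXiv:1201.3283.

\bibitem{MT} Mammen, E. and Tsybakov, A.B. (1999). Smooth discrimination analysis.
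\textit{Ann. Statist.} \textbf{27} 1808--1829.

\bibitem{Mei} Meister, A. (2009). \textit{Deconvolution Problems in Nonparametric Statistics}. Berlin:
Springer.

\bibitem{RV} Rigollet, P. and Vert, R. (2009). Optimal rates for plug-in estimators of density level
sets. \textit{Bernoulli} \textbf{15} 1154--1178.

\bibitem{Tsy} Tsybakov, A.B. (2009). \textit{Introduction to Nonparametric Estimation}. New York:
Springer.

\end{thebibliography}
\end{document}
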